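\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist{topsep=3pt,itemsep=2pt,parsep=0pt}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cyl}[1]{\langle #1\rangle}
\title{A short proof of the product theorem for\\
nontrivial cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
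\begin{document}
\maketitle

\begin{abstract}
Let $k\ge t+2\ge4$ and $n\ge(t+1)(k-t+1)$. Wu and Zhang recently showed
that two cross $t$-intersecting families of $k$-subsets of an $n$-set,
neither contained in a $t$-star, satisfy
\[
 |\cA||\cB|\le\max\{h_t(n,k)^2,b_t(n,k)^2\},
\]
where $h_t(n,k)$ and $b_t(n,k)$ are the sizes of the two
Hilton--Milner--Frankl families. They also found all extremal pairs.
We give a short, self-contained proof of the whole theorem, using only
shifting and counting. A closure operation makes nontriviality automatic,
so that generating sets can be exchanged freely. One elementary
inequality then controls the exchanges for all $t\ge2$.
\end{abstract}

{\small\noindent\textbf{Keywords:} cross $t$-intersecting families;
Hilton--Milner--Frankl theorem; shifting; generating sets.\par}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and $\binom{[n]}k$ for the collection of its
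$k$-subsets. Families $\cA$ and $\cB$ are \emph{cross $t$-intersecting}
if each member of $\cA$ shares at least $t$ points with each member of
$\cB$. If this holds with $\cA=\cB$, the family is
\emph{$t$-intersecting}. The $k$-sets containing a given $\ell$-set $Z$
form the \emph{$\ell$-star} $\cS(Z)$. For large enough $n$, no
$t$-intersecting family is larger than a $t$-star.

\begin{theorem}[Erd\H{o}s--Ko--Rado~\cite{EKR}, Frankl~\cite{F78a},
Wilson~\cite{Wilson}]\label{thm:ekr}
For $1\le t\le k$ and $n\ge(t+1)(k-t+1)$, a $t$-intersecting subfamily
of $\binom{[n]}k$ has at most $\binom{n-t}{k-t}$ members.
\end{theorem}

A family is \emph{trivial} if it lies in a $t$-star, and
\emph{nontrivial} otherwise. Two constructions compete in the nontrivial
problem. Given a $t$-set $T$, two $(k-t+1)$-sets $X,Y$ disjoint from
$T$, and a $(t+2)$-set $Z$, put
\begin{align*}
 \cM(T,Y)&=\{F\in\cS(T):F\cap Y\ne\varnothing\},\\
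 \cH(T;X,Y)&=\cM(T,Y)\cup\{(T\setminus\{p\})\cup X:p\in T\},\\
 \cA_1(Z)&=\{F\in\tbinom{[n]}k:|F\cap Z|\ge t+1\}.
\end{align*}
The last two families have sizes
\[
 h_t(n,k)=\binom{n-t}{k-t}-\binom{n-k-1}{k-t}+t,\qquad
 b_t(n,k)=(t+2)\binom{n-t-2}{k-t-1}+\binom{n-t-2}{k-t-2}.
\]
Let $m_t(n,k)$ be the larger of these numbers. Hilton and
Milner~\cite{HM} solved the nontrivial problem for $t=1$, and
Frankl~\cite{F78b} solved it for all $t$ and large $n$. The following
form is due to Ahlswede and Khachatrian.

\begin{theorem}[Hilton--Milner--Frankl~\cite{HM,F78b,AK96}]\label{thm:hmf}
For $k\ge t+2\ge4$ and $n\ge(t+1)(k-t+1)$, a nontrivial
$t$-intersecting subfamily of $\binom{[n]}k$ has at most $m_t(n,k)$
members.
\end{theorem}

Both theorems have product versions. In the range of
Theorem~\ref{thm:ekr}, cross $t$-intersecting families satisfy
$|\cA||\cB|\le\binom{n-t}{k-t}^2$. This is due to Pyber~\cite{Pyber} for
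$t=1$, to Zhang and Wu~\cite{ZW} for $t\ge3$, and to Tanaka and
Tokushige~\cite{TT} for $t=2$. Bao, Ji and Xiang~\cite{BJX} have
since treated $t=2$ by generating sets. For two nontrivial families, the
case $t=1$ was studied by Frankl and Wang~\cite{FW1,FW3},
Huang~\cite{Huang}, and Wu and Zhang~\cite{WZ1}. For $t\ge2$, Frankl and
Wang~\cite{FW2} and then Wen and Lv~\cite{WL} obtained the bound
$m_t(n,k)^2$ under lower bounds on $n$ that are quadratic in $k$. Wu and
Zhang reached the full Erd\H{o}s--Ko--Rado range.

\begin{theorem}[Wu--Zhang~\cite{WZ}]\label{thm:main}
Let $k\ge t+2\ge4$ and $n\ge(t+1)(k-t+1)$. Nontrivial cross
$t$-intersecting families $\cA,\cB\subseteq\binom{[n]}k$ satisfy
\[
 |\cA||\cB|\le m_t(n,k)^2 .
\]
The pairs attaining equality are exactly the following.
\begin{itemize}
\item[\rm(i)] If $b_t(n,k)\ge h_t(n,k)$, the pairs
$(\cA_1(Z),\cA_1(Z))$.
\item[\rm(ii)] If $h_t(n,k)\ge b_t(n,k)$, the pairs
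$(\cH(T;X,Y),\cH(T;Y,X))$ with $|X\cap Y|\ge2$.
\end{itemize}
\end{theorem}

The proof in~\cite{WZ} rests on clique lifts, a spectral density
inequality and a long series of kernel estimates. It also calls on
Theorem~\ref{thm:hmf}, the Kruskal--Katona theorem, a decomposition
from~\cite{WZ1}, and product theorems for unequal uniformities. We prove
Theorem~\ref{thm:main} without any of these tools. The only fact we
quote is that shifting preserves sizes and cross $t$-intersection. In
particular, taking $\cA=\cB$ reproves Theorem~\ref{thm:hmf}.

The difficulty with exchanging generating sets is that an exchange can
make a family trivial. We avoid it as follows. From any cross
$t$-intersecting pair, trivial or not, delete the sets with at most $t$
points in $[k+1]$, and add all $k$-subsets of $[k+1]$ to both sides. The
result, which we call the closure, is always a nontrivial pair, and
every shifted extremal pair is a closure. We therefore exchange
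generators before taking the closure, where no constraint has to be
preserved. The same exchanges show that $|\cA||\cB|<b_t(n,k)^2/2$
whenever $\cA$ lies in a $(t+2)$-star. This bound disposes of the pairs
that cannot be shifted, except for one configuration, which we improve
directly.

Several ingredients come from earlier work. The exchanges are those of
Ahlswede and Khachatrian~\cite{AK97}, including the splitting of a
balanced layer at one point. They were adapted to products in~\cite{ZW},
and the estimates \eqref{eq:shadow} and \eqref{eq:upper} below appear
in~\cite{WZ}. Shifting only while both families stay nontrivial is the
method of~\cite{FW1}. The use of $\binom{[k+1]}k$ to certify
nontriviality goes back to Frankl and F\"uredi~\cite{FF}, and the family
$\cU$ below is the restricted universe of~\cite{WZ1} when $t=1$.
Lemma~\ref{lem:cores} is a weak form of the two-core decomposition
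of~\cite{WZ1}, which we prove afresh. Case~1 of Lemma~\ref{lem:end} is
related to the treatment of unused support points in~\cite{WZ}, and the
connectivity arguments in Lemma~\ref{lem:reverse} are taken from that
paper. What is new is the exchange of generators under the closure, the
estimate for balanced layers, and the resulting treatment of the shifted
and critical cases.

Section~\ref{sec:prelim} sets up the exchanges and proves the bound for
$(t+2)$-stars. Sections~\ref{sec:critical} and~\ref{sec:shifted} deal
with the critical and the shifted case. In Section~\ref{sec:equality} we
undo the shifts and finish the proof.

\section{Preliminaries and structural reductions}\label{sec:prelim}
From now on $n,k,t$ are as in Theorem~\ref{thm:main}, and $r=k-t\ge2$.
We abbreviate $h_t(n,k)$, $b_t(n,k)$ and $m_t(n,k)$ to $h$, $b$ and $m$.
Note that
\[
 n-t-1\ge(t+1)r,\qquad n-2k\ge(t-1)(r-1)>0 .
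\]
We write $E+u$ and $E-u$ for adding and removing a point, and $[u,v]$
for $\{u,\ldots,v\}$.

\subsection{Shifting and saturation}
A pair of subfamilies of $\binom{[n]}k$ is \emph{admissible} if both are
nontrivial and they are cross $t$-intersecting. It is \emph{optimal} if
it has the largest product of sizes among admissible pairs.

The families $\cA_1(Z)$ and $\cH(T;X,Y)$ have no common point, and
$\cA_1(Z)$ is $t$-intersecting. For the pair $(\cH(T;X,Y),\cH(T;Y,X))$,
cross $t$-intersection is clear except between two sets not containing
$T$. The smallest intersection of two such sets has size
$t-2+|X\cap Y|$, so this pair is admissible exactly when
$|X\cap Y|\ge2$. Hence an optimal pair has product at least $m^2$. It is
also \emph{saturated}: a $k$-set that shares at least $t$ points with
every member of one family belongs to the other.

A point $u$ \emph{dominates} $v$ in a family $\cF$ if $F-v+u\in\cF$
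whenever $v\in F\in\cF$ and $u\notin F$. A family, uniform or not, is
\emph{shifted} if $u$ dominates $v$ for all $u<v$. For $u<v$, the shift
$\sigma_{uv}$ replaces each member $F$ containing $v$ but not $u$ by
$F-v+u$, unless that set is already a member. It preserves the size of a
family, and it preserves cross $t$-intersection when applied to both
families of a pair~\cite{F87}. A shift that changes a family lowers the
total sum of the elements of its members, so repeated shifting stops.

Put
\[
 \cK=\binom{[k+1]}k,\qquad
 \cU=\{A\in\tbinom{[n]}k:|A\cap[k+1]|\ge t+1\}.
\]
Then $\cK\subseteq\cU$, the family $\cK$ is nontrivial, and $\cK$ and
$\cU$ are cross $t$-intersecting. Consequently,
\begin{equation}\label{eq:addK}
 \cA,\cB\subseteq\cU\text{ cross $t$-intersecting}
 \quad\Longrightarrow\quad
 (\cA\cup\cK,\ \cB\cup\cK)\text{ admissible}.
\end{equation}

\subsection{Kernels and boundary layers}
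Fix $s\le n$. For $E\subseteq[s]$ and $\cF\subseteq2^{[s]}$, let
\[
 \cyl E=\{A\in\tbinom{[n]}k:A\cap[s]=E\},\qquad
 \cyl\cF=\bigcup_{E\in\cF}\cyl E,\qquad c_i=\binom{n-s}{k-i}.
\]
Thus $|\cyl E|=c_{|E|}$. A \emph{kernel pair of order $s$} is a cross
$t$-intersecting pair $(\cF,\cG)$ of shifted up-sets in $2^{[s]}$. If
$\cA,\cB\subseteq\binom{[n]}k$ are shifted and cross $t$-intersecting,
the up-sets that they generate form a kernel pair of order $n$, with
$\cyl\cF=\cA$ and $\cyl\cG=\cB$.

The \emph{boundary layer of rank $i$} of $\cF$ is
\[
 \partial_i\cF=\{E\subseteq[s-1]:|E|=i-1,\ E+s\in\cF,\ E\notin\cF\}.
\]
To \emph{promote} a boundary set $E$ is to add $E$ to $\cF$, and to
\emph{demote} it is to delete $E+s$. The layers $\partial_i\cF$ and
$\partial_j\cG$ are \emph{paired} if $i+j=s+t$. An \emph{exchange}
promotes some boundary sets of $\cF$ and $\cG$ and demotes some others,
subject to one rule: if $E$ and $F$ lie in paired layers,
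$E\cup F=[s-1]$, and one of them is promoted, then the other is demoted.

\begin{lemma}\label{lem:kernel}
Let $(\cF,\cG)$ be a kernel pair of order $s\ge1$.
\begin{itemize}
\item[\rm(a)] If $E\in\partial_i\cF$, $G\in\cG$ and $|E\cap G|<t$, then
$|E\cap G|=t-1$ and $G=F+s$, where $F\in\partial_{s+t-i}\cG$ and
$E\cup F=[s-1]$.
\item[\rm(b)] Every exchange produces a cross $t$-intersecting pair.
\item[\rm(c)] From every two paired layers, promote one and demote the
other, obtaining $(\cF',\cG')$. Then $\cF^*=\cF'\cap2^{[s-1]}$ and
$\cG^*=\cG'\cap2^{[s-1]}$ form a kernel pair of order $s-1$, with
$\cyl{\cF^*}=\cyl{\cF'}$ and $\cyl{\cG^*}=\cyl{\cG'}$.
\item[\rm(d)] If the paired layers $\partial_i\cF$ and $\partial_j\cG$
are nonempty, then $t\le i,j\le s$. If moreover $i=t$, then
$\cG=\{[s]\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $|(E+s)\cap G|\ge t$, we have $s\in G$ and $|E\cap G|=t-1$.
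The set $F=G-s$ meets $E+s$ in $t-1$ points, so $F\notin\cG$. If some
$y\in[s-1]$ lay outside $E\cup F$, then $E+y\in\cF$ would meet $G$ in
$t-1$ points. So $E\cup F=[s-1]$, which determines $|F|$.

(b) A promoted set and a surviving old member of the other family share
at least $t$ points by (a). If $E$ and $F$ are promoted on opposite
sides, apply (a) to $G=F+s$, noting that $E\cap F=E\cap G$.

(c) For $E\subseteq[s-1]$ we have $E\in\cF'$ if and only if
$E+s\in\cF'$, so $\cyl{\cF^*}=\cyl{\cF'}$. In each size, $\cF^*$ agrees
with one of the shifted families $\cF^0=\cF\cap2^{[s-1]}$ and
$\cF^1=\{E\subseteq[s-1]:E+s\in\cF\}$. Hence it is shifted. It is an
up-set because $\cF^0\subseteq\cF^*\subseteq\cF^1$, and $E+y\in\cF^0$
whenever $E\in\cF^1$ and $y\in[s-1]\setminus E$. The same holds for
$\cG^*$, and (b) applies.

(d) Both ranks are at most $s$, and so both are at least $t$. If $i=t$,
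then $j=s$, so $[s]\in\cG$ and $[s-1]\notin\cG$. The only such shifted
up-set is $\{[s]\}$.
\end{proof}

\subsection{The exchange inequality}\label{sec:exchange}
We shall play two opposite modifications against each other.

\begin{lemma}\label{lem:eliminate}
Let $f,g,f^\pm,g^\pm$ be positive numbers with
$\lambda=f^+g^+/(f^-g^-)>1$. If neither $(f+f^+)(g-g^-)$ nor
$(f-f^-)(g+g^+)$ exceeds $fg$, then
\[
 \frac f{f^-}-1\le\frac{1+f^+/f^-}{\lambda-1}.
\]
\end{lemma}
\begin{proof}
The hypotheses give $f^+g^+(f-f^-)\le f^+f^-g\le f^-g^-(f+f^+)$. Hence
$\lambda(f-f^-)\le(f-f^-)+f^-+f^+$.
\end{proof}

In the rest of this subsection, $\partial_i\cF$ and $\partial_j\cG$ are
nonempty paired layers of a kernel pair of order $s$. Their sizes are
$\alpha$ and $\beta$, and
\[
 t+1\le i\le j\le k,\qquad j\ge t+2 .
\]
Put $x=k-i+1$, $z=k-j+1$ and $e=n-2k+t-1$. Then $n-s=e+x+z-1$, so
\[
 \frac{c_{i-1}}{c_i}=\frac{e+z}x,\qquad
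 \frac{c_{j-1}}{c_j}=\frac{e+x}z,\qquad
 \theta:=\frac{c_i+c_{i+1}}{c_i}=\frac{e+x+z}{e+z+1}.
\]
As $z\le r-1$, we have $e\ge(t-1)r\ge(t-1)(z+1)$. Therefore
$e+2z+1>(t+1)z$ and $e+z+1\le2e$, which gives the key inequality
\begin{equation}\label{eq:key}
 \frac{e+2z+1}{e+z+1}>\frac{(t+1)z}{2e}.
\end{equation}
When $i<j$, we have $x\ge z+1$, so $\theta$ is at least the left side
of~\eqref{eq:key}.

Let $d$ count the $i$-subsets $D$ of $[s-1]$ that contain a member of
$\partial_i\cF$. Each member has $s-i=j-t$ such extensions, and each $D$
contains at most $i$ members. Both $D$ and $D+s$ lie in $\cF$, as do the
$\alpha$ sets $E+s$ with $E\in\partial_i\cF$. So if a family $\cA$
contains $\cyl E$ for every $E\in\cF$ with $|E|>t$, then
\begin{equation}\label{eq:shadow}
 \frac{|\cA|}{\alpha c_i}-1\ge\frac d\alpha\,\theta\ge\frac{j-t}i\,\theta .
\end{equation}

\begin{proposition}\label{prop:exchange}
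Suppose that $\cA\subseteq\binom{[n]}k$ contains $\cyl E$ for every
$E\in\cF$ with $|E|>t$, and is disjoint from $\cyl E$ for every
$E\in\partial_i\cF$. Suppose the same of $\cB$, $\cG$ and
$\partial_j\cG$. Let an exchange act on $\cA$ and $\cB$ by adding
$\cyl E$ for each promoted set $E$ and removing $\cyl{E+s}$ for each
demoted set $E$. Then some exchange within these two layers increases
$|\cA||\cB|$.
\end{proposition}
\begin{proof}
Suppose not. We may promote either layer and demote the other. So
Lemma~\ref{lem:eliminate} applies to $f=|\cA|$ and $g=|\cB|$, with
$f^+=\alpha c_{i-1}$, $f^-=\alpha c_i$, $g^+=\beta c_{j-1}$ and
$g^-=\beta c_j$. Here $\lambda-1=e(e+x+z)/(xz)$ and
$1+f^+/f^-=(e+x+z)/x$, whence
\begin{equation}\label{eq:upper}
 \frac{|\cA|}{\alpha c_i}-1\le\frac ze .
\end{equation}
If $i<j$, then $(j-t)/i\ge(i+1-t)/i\ge2/(t+1)$, and \eqref{eq:shadow}
and~\eqref{eq:key} contradict~\eqref{eq:upper}.

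Now let $i=j$, so that $x=z$. In both layers, promote the sets avoiding
$s-1$ and demote the sets containing it. This is an exchange. We show
that the new family $\cA'$ is larger than $\cA$. By symmetry $\cB$ also
grows, which is a contradiction.

Assume $|\cA'|\le|\cA|$, and let $\gamma$ members of $\partial_i\cF$ be
demoted. Then $(\alpha-\gamma)c_{i-1}\le\gamma c_i$, that is,
$\alpha\le\gamma(e+2z)/(e+z)$. So $\gamma>0$, and \eqref{eq:upper}
yields
\begin{equation}\label{eq:balanced}
 |\cA'|\le|\cA|\le\frac{e+2z}e\,\gamma c_i .
\end{equation}
Consider the sets $D$ obtained from a demoted $E\in\partial_i\cF$ by
replacing $s-1$ with a point of $[s-2]\setminus E$. By double counting,
there are at least $\gamma(i-t)/(i-1)\ge2\gamma/(t+1)$ of them. The sets
$D+s$, $D+(s-1)$ and $D+(s-1)+s$ lie in $\cF$. None of them is deleted,
because a deleted set has size $i$ and contains both $s-1$ and $s$. The
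set $D$ has size $i-1>t$, and it either lies in $\cF$ or is promoted.
Thus $\cA'$ contains every $k$-set with trace $D$ on $[s-2]$.
By~\eqref{eq:key},
\[
 |\cA'|\ge\frac{2\gamma}{t+1}\binom{n-s+2}z
 =\frac{2\gamma}{t+1}\cdot\frac{e+2z+1}{e+z+1}\cdot\frac{e+2z}z\,c_i
 >\frac{e+2z}e\,\gamma c_i ,
\]
contrary to~\eqref{eq:balanced}.
\end{proof}

\subsection{Families in a \texorpdfstring{$(t+2)$}{(t+2)}-star}
Let $\cT_s=\{A\in\binom{[n]}k:|A\cap[s]|\ge t\}$.

\begin{lemma}\label{lem:threshold}
If $t+2\le s\le k$, then $2\binom{n-s}{k-s}|\cT_s|<b^2$.
\end{lemma}
\begin{proof}
A member of $\cT_{s+1}$ has at least $t$ points in at least $s+1-t$ of
the $s$-subsets of $[s+1]$. Hence
$|\cT_{s+1}|\le\frac{s+1}{s+1-t}|\cT_s|\le(t+1)|\cT_s|$. Passing from
$s$ to $s+1$ multiplies the binomial coefficient by
$(k-s)/(n-s)<1/(t+1)$. So we may assume $s=t+2$.

Put $q_\ell=\binom{n-t-2}\ell$. Then $b=(t+2)q_{r-1}+q_{r-2}$ and
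$|\cT_{t+2}|=\binom{t+2}2q_r+b$. Since $q_rq_{r-2}\le q_{r-1}^2$ and
$q_{r-2}\le q_{r-1}$,
\[
 b^2-2q_{r-2}|\cT_{t+2}|\ge(t+2)q_{r-1}^2-q_{r-2}^2>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:star}
If $\cA,\cB\subseteq\binom{[n]}k$ are cross $t$-intersecting and $\cA$
lies in a $(t+2)$-star, then $|\cA||\cB|<b^2/2$.
\end{proposition}
\begin{proof}
Take such a pair with maximum product and with $\cA\subseteq\cS([t+2])$.
Shifts preserve this inclusion, so we may assume that both families are
shifted. Write $\cA=\cyl\cF$ and $\cB=\cyl\cG$, where $(\cF,\cG)$ is a
kernel pair in which every member of $\cF$ contains $[t+2]$, and the
order $s$ is least possible. By Lemma~\ref{lem:threshold}, it is enough
to show that $\cF=\{[s]\}$ and $s\le k$. This is clear if $s=t+2$.

Let $s>t+2$. After any exchange, all members of the first kernel still
contain $[t+2]$. Demoting a layer that is empty or has rank greater than
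$k$ loses no $k$-set. If every two paired layers included such a layer,
Lemma~\ref{lem:kernel}(c) would give a kernel pair of order $s-1$
generating families that contain $\cA$ and $\cB$. By maximality these
would equal $\cA$ and $\cB$, contrary to the choice of $s$.

Hence there are nonempty paired layers with both ranks at most $k$. The
rank in $\cF$ is at least $t+3$. If the rank in $\cG$ exceeded $t$,
Proposition~\ref{prop:exchange}, with the families interchanged if
necessary, would increase the product. So the ranks are $s$ and $t$.
Thus $s\le k$, and $\cF=\{[s]\}$ by Lemma~\ref{lem:kernel}(d).
\end{proof}

\section{Critically shifted families}\label{sec:critical}
An admissible pair is \emph{terminal} if every shift that changes it
makes one of its families trivial. Pairs that are terminal but not
shifted are called critically shifted. We show that they are never
optimal.

\begin{theorem}\label{thm:critical}
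Both families of an optimal terminal pair are shifted.
\end{theorem}

A two-point set is a \emph{cover} of $\cA$ if it meets every member of
$\cA$. A cover $\{u,v\}$ is \emph{critical} for $\cA$ if
\begin{itemize}
\item $\bigcap\cA$ has exactly $t-1$ points and avoids $u$ and $v$, and
\item no set $P$ avoiding $u$ and $v$ has both $P+u$ and $P+v$ in $\cA$.
\end{itemize}
If $\cA$ is nontrivial and $\sigma_{uv}\cA$ is trivial, then $\{u,v\}$
is critical for $\cA$. Indeed, the shift does not affect which points
outside $\{u,v\}$ are common to all members, and $v$ is not common after
a shift that changes the family. So $u$ must become common, along with
$t-1$ points outside $\{u,v\}$, and this gives the stated conditions.
Thus in a terminal pair, any two points either form a critical cover of
one family, or one of them dominates the other in both families.

We also use the following immediate fact, for distinct points $u,v,w$:
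\begin{equation}\label{eq:cover}
 \text{if $\{u,v\}$ is a cover and $w$ dominates $u$, then $\{w,v\}$ is
 a cover.}
\end{equation}

\begin{lemma}\label{lem:cores}
Let $(\cA,\cB)$ be a saturated terminal pair in which $\cA$ has a
critical cover. Then either $\cA$ lies in the union of two
$(t+2)$-stars, or $\cA\subseteq\cS(S)\cup\{A^*\}$, where $A^*\in\cA$,
$|S|=t+1$ and $|A^*\cap S|=t-1$.
\end{lemma}
\begin{proof}
Domination and covers refer to $\cA$ unless stated otherwise. Let
$C=\bigcap\cA$, and let $\{x,y\}$ be critical. By saturation,
$\cS(C+x+y)\subseteq\cB$. Choose $A_1\in\cA$ avoiding $y$ and
$A_2\in\cA$ avoiding $x$, with $|A_1\cap A_2|$ as large as possible. Put
$R=A_1\setminus A_2$ and $R'=A_2\setminus A_1$. Then $x\in R$ and
$y\in R'$, and $|R|=|R'|\ge2$ because $\{x,y\}$ is critical.

\emph{Step 1: every $u\in R$ and $v\in R'$ form a critical cover.}
First let $u\ne x$ and $v\ne y$. If one of $u,v$ dominated the other,
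replacing $A_2$ by $A_2-v+u$, or $A_1$ by $A_1-u+v$, would enlarge the
intersection. So $\{u,v\}$ is critical for one of the families. It
misses $C+x+y$, so it is not a cover of $\cB$. Hence it is critical for
$\cA$, and $\cS(C+u+v)\subseteq\cB$.

It follows that $\cB$ has no critical cover. For if $\{w,w'\}$ were one,
then $\bigcap\cB=C$, and we could label its points so that
$w\in\{x,y\}$ and $w'\in\{u,v\}$. Take a $(k-1)$-set $P$ that avoids
$w,w'$ and contains the other $t+1$ points of $C\cup\{x,y,u,v\}$. Both
$P+w$ and $P+w'$ lie in $\cB$, a contradiction. Therefore
\begin{equation}\label{eq:dichotomy}
 \text{any two points form a critical cover of $\cA$, or one dominates
 the other.}
\end{equation}
Now $A_1-x+v$ misses the cover $\{x,y\}$, and $A_2-v+x$ misses the cover
$\{u,v\}$. So neither of $x,v$ dominates the other, and $\{x,v\}$ is
critical. By symmetry, so is $\{u,y\}$.

By Step~1, every member of $\cA$ contains $C\cup R$ or $C\cup R'$. This
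proves the lemma if $|R|\ge3$. Assume $|R|=2$, and put
$I=(A_1\cap A_2)\setminus C$. Let $J$ consist of the points of $I$ that
form a cover with each point of $R'$. Let $J'$ consist of those that
form a cover with each point of $R$.

\emph{Step 2: $I=J\cup J'$.} Let $w\in I$. Suppose that some $u\in R$
and some $v\in R'$ both dominate $w$. Then the members $A_1-w+v$ and
$A_2-w+u$ differ only by swapping the point of $R-u$ with the point of
$R'-v$, contrary to Step~1. So we may assume by symmetry that no point
of $R$ dominates $w$. If $w$ dominates a point of $R$, then $w\in J$
by~\eqref{eq:cover}. Otherwise $w\in J'$ by~\eqref{eq:dichotomy}.

\emph{Step 3: conclusion.} If $J'=I$, a member of $\cA$ not containing
$R$ contains $C\cup R'\cup I=A_2$. The second alternative then holds
with $S=C\cup R$ and $A^*=A_2$. The case $J=I$ is symmetric. Otherwise
choose $w\in J\setminus J'$ and $w'\in J'\setminus J$.
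By~\eqref{eq:cover} neither dominates the other, so $\{w,w'\}$ is a
cover. Now each point of $R+w$ forms a cover with each point of $R'+w'$.
Hence every member of $\cA$ contains $C\cup R+w$ or $C\cup R'+w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If the pair $(\cA,\cB)$ is not shifted, one of its families, say $\cA$,
has a critical cover. Since $|\cA||\cB|\ge b^2$,
Proposition~\ref{prop:star} shows that $\cA$ is not contained in two
$(t+2)$-stars. So the second alternative of Lemma~\ref{lem:cores} holds.
Relabel so that $S=[t+1]$ and $A^*\cap S=[t-1]$, and apply shifts inside
$[t+2,n]$ until none changes the pair. Nontriviality may be lost, but
sizes, cross $t$-intersection and traces on $S$ are preserved. We now
have
\[
 \cA=\cA_0\cup\{A^*\},\qquad \cA_0\subseteq\cS(S),\qquad
 A^*=[t-1]\cup[t+2,k+2].
\]
If all members of $\cA_0$ contained $t+2$, then $\cA$ would lie in two
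$(t+2)$-stars, which is again impossible. So some member avoids $t+2$,
and by shifting, $\cA_0$ contains $[k+1]-y$ for every $y\in[t+2,k+1]$.

Let $B\in\cB\setminus\cU$. It has at least $t$ points in each of these
sets $[k+1]-y$, so $B\cap[k+1]$ is a $t$-subset of $S$. Since
$|B\cap A^*|\ge t$, the set $B$ contains $[t-1]$ and $k+2$. This leaves
two possible traces on $[k+2]$, and so
\[
 |\cB\setminus\cU|\le2\binom{n-k-2}{r-1}.
\]
Let $\cB_1$ consist of the $k$-sets whose trace on $[k+2]$ is
$[2,t+1]+y$ for some $y\in[t+2,k+1]$. Then
$|\cB_1|=r\binom{n-k-2}{r-1}\ge|\cB\setminus\cU|$. These sets meet $A^*$
in $t-1$ points, so none of them is in $\cB$. They lie in $\cU$ and have
$t$ points in $S$. By~\eqref{eq:addK}, the pair
\[
 \bigl(\cA_0\cup\cK,\ (\cB\cap\cU)\cup\cB_1\cup\cK\bigr)
\]
is admissible. Its first family has $|\cA|+t$ members and its second has
at least $|\cB|$, contrary to optimality.
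\end{proof}

\section{Shifted families and closures}\label{sec:shifted}
In this section we determine the shifted optimal pairs. Write
$\cH=\cH([t];X,X)$ with $X=[t+1,k+1]$, and $\cA_1=\cA_1([t+2])$.

\begin{theorem}\label{thm:shifted}
If $(\cA,\cB)$ is optimal and both families are shifted, then
$\cA=\cB=\cH$ or $\cA=\cB=\cA_1$.
\end{theorem}

The \emph{closure} of $\cF\subseteq2^{[s]}$ is
\[
 \overline\cF=\cK\cup(\cyl\cF\cap\cU).
\]
By~\eqref{eq:addK}, the closures of any cross $t$-intersecting pair in
$2^{[s]}$ form an admissible pair. For example, $\cH$ is the closure of
$\{[t]\}$. Proposition~\ref{prop:exchange} will apply to closures when
both ranks are at least $t+2$. The next two lemmas deal with the
smaller ranks.

\subsection{Threshold kernels}
\begin{lemma}\label{lem:small}
Let $(\cF,\cG)$ be a kernel pair of order $s$. If $\cG=\varnothing$, or
if $\cG=\{[s]\}$ and $t+1\le s\le k-1$, then
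$|\overline\cF||\overline\cG|<m^2$.
\end{lemma}
\begin{proof}
Put $\tau=t+1\ge3$, $N=n-\tau\ge\tau r$ and $a=\binom N{r-1}\ge N$. Then
\begin{equation}\label{eq:b}
 b=\tau a+a\,\frac{N-\tau(r-1)}N\ge\tau(a+1).
\end{equation}

If $\cG=\varnothing$, the product is at most
$(k+1)|\cU|\le(\tau+r)\binom{\tau+r}r a$. Choosing one point from each
of $r-1$ out of $r$ disjoint $\tau$-sets shows that $a\ge r\tau^{r-1}$.
Hence
\[
 (\tau+r)\binom{\tau+r}r
 =\tau^{r+1}\Bigl(1+\frac r\tau\Bigr)
   \prod_{\ell=1}^r\Bigl(\frac1\ell+\frac1\tau\Bigr)
 \le\tau^{r+1}\cdot\frac{5r}6\cdot\frac43\cdot\frac56<\tau^2a ,
\]
and the product is less than $b^2$ by~\eqref{eq:b}.

Now let $\cG=\{[s]\}$. Then $\overline\cF\subseteq\cT_s\cap\cU$ and
$|\overline\cG|=\binom{n-s}{k-s}+s$. For $t+2\le s\le k-1$ we have
$s<n-s\le\binom{n-s}{k-s}$, so Lemma~\ref{lem:threshold} applies. For
$s=\tau$, put $w=\binom Nr-\binom{N-r}r$. Then $h=a+w+t$, and the
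product is at most $(a+\tau w)(a+\tau)$. Also
$\tau w\le\tau ra\le a^2$. By~\eqref{eq:b},
\[
 bh>\tau(a+1)(a+w)=(a+\tau w)(a+\tau)+t(a^2-\tau w)
 \ge(a+\tau w)(a+\tau).\qedhere
\]
\end{proof}

\subsection{A boundary layer of rank \texorpdfstring{$t+1$}{t+1}}
\begin{lemma}\label{lem:end}
Let $(\cF,\cG)$ be a kernel pair of order $s$, where $t+3\le s\le k$. If
$\partial_{t+1}\cF$ and $\partial_{s-1}\cG$ are nonempty, then
$(\overline\cF,\overline\cG)$ is not optimal.
\end{lemma}
\begin{proof}
Suppose that $\cA=\overline\cF$ and $\cB=\overline\cG$ form an optimal
pair. We use the notation of Section~\ref{sec:exchange} with $i=t+1$ and
$j=s-1$, so that $x=r$ and $z=k-s+2<r$. For $E\subseteq[s]$, the family
$\cyl E$ lies in $\cU$ if $|E|>t$, and is disjoint from $\cK$ if
$|E|\le s-2$. In particular \eqref{eq:shadow} holds. Put
$\rho=|\cA|/(\alpha c_{t+1})$. Promoting $\partial_{s-1}\cG$, demoting
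$\partial_{t+1}\cF$ and taking closures, we obtain
\begin{equation}\label{eq:first}
 (|\cA|-\alpha c_{t+1})(|\cB|+\beta c_{s-2})\le|\cA||\cB| .
\end{equation}

\emph{Case 1: no member of $\partial_{t+1}\cF$ contains $s-1$.}
We carry out the opposite exchange in part. For each
$E\in\partial_{t+1}\cF$, add to $\cA$ the members of $\cyl E$ that
contain $s+1$. These are new, and they lie in $\cU$ because
$s+1\le k+1$. For each $F\in\partial_{s-1}\cG$, remove from $\cB$ the
members of $\cyl{F+s}\setminus\cK$ that avoid $s+1$. By
Lemma~\ref{lem:kernel}(a) and~\eqref{eq:addK}, the new pair is
admissible. Together with~\eqref{eq:first}, this lets us apply
Lemma~\ref{lem:eliminate} with
\[
 f^+=\alpha\tbinom{n-s-1}{r-1},\quad f^-=\alpha\tbinom{n-s}{r-1},\quad
 g^+=\beta\tbinom{n-s}z,\quad g^-=\beta\tbinom{n-s-1}{z-1}.
\]
Here $f^+/f^-=(e+z)/(n-s)<1$ and $\lambda=1+e/z$, so $\rho-1<2z/e$.

On the other hand, the number $d$ in~\eqref{eq:shadow} counts the
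$\alpha$ sets $E+(s-1)$, and at least $\alpha(s-2-t)/(t+1)$ subsets of
$[s-2]$. So $d/\alpha\ge(t+2)/(t+1)$, and \eqref{eq:key} gives
$\rho-1>(t+2)z/(2e)\ge2z/e$, a contradiction.

\emph{Case 2: some $E\in\partial_{t+1}\cF$ contains $s-1$.}
The set $[s-2]$ meets $E+s$ in $t-1$ points, so it is not in $\cG$. As
$\cG$ is a shifted up-set, it has no member of size at most $s-2$. It
therefore consists of $[s]$, $[s-1]$ and the $\beta$ sets $F+s$ with
$F\in\partial_{s-1}\cG$. At most $s$ members of $\cK$ lie outside
$\cyl\cG$. Since $c_s\ge k-s+1$ and $n>2k$, we have
$c_{s-1}-c_s=c_s(n-2k+s-1)/(k-s+1)\ge s$. Hence
\[
 |\cB|\le(\beta+1)c_{s-1}+c_s+s\le(\beta+2)c_{s-1}.
\]
Next, $e+r\ge tr>tz$ and $r\ge z+1$, so
\[
 \frac{c_{s-2}}{c_{s-1}}=\frac{e+r}z>t,\qquad
 \theta\,\frac{c_{s-2}}{c_{s-1}}
 =\frac{e+r+z}z\cdot\frac{e+r}{e+z+1}>t+1 .
\]
By~\eqref{eq:shadow}, $\rho-1\ge2\theta/(t+1)$. Thus \eqref{eq:first}
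gives $|\cB|\ge(\rho-1)\beta c_{s-2}>2\beta c_{s-1}$, which forces
$\beta=1$.

By shiftedness, $\partial_{s-1}\cG=\{[s-2]\}$. Promote this set, and
demote only those members of $\partial_{t+1}\cF$ that contain $s-1$.
This is an exchange, and it demotes at most $\binom{s-2}{t-1}$ sets.
Every member of $\cB$ has at least $s-1$ points in $[s]$, so saturation
gives $|\cA|\ge\binom s{t+1}c_{t+1}$. The proportion of $\cA$ that is
lost is therefore at most
\[
 \frac{\binom{s-2}{t-1}}{\binom s{t+1}}=\frac{t(t+1)}{s(s-1)}
 <\frac t{t+4}.
\]
The family $\cB$ gains $c_{s-2}>tc_{s-1}\ge t|\cB|/3$ members. So the
product grows by a factor greater than
$\frac4{t+4}\cdot\frac{t+3}3>1$, a contradiction.
\end{proof}

\subsection{The shifted optimal pairs}
\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Some member of $\cA$ does not contain $[t]$. By shiftedness, $\cA$
contains $[k+1]-y$ for every $y\in[t,k+1]$. A set sharing at least $t$
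points with each of these has at least $t+1$ points in $[k+1]$. Thus
$\cB\subseteq\cU$, and likewise $\cA\subseteq\cU$. By saturation, both
families contain $\cK$. Hence $(\cA,\cB)=(\overline\cF,\overline\cG)$
for a kernel pair of order $n$.

Choose such a kernel pair of least order $s$. By Lemma~\ref{lem:small},
$\cF$ and $\cG$ are nonempty, so $s\ge t$. If $s\ge k+2$, discard from
both all sets with at most $t$ points in $[k+1]$. This leaves a kernel
pair with the same closures. Whatever the value of $s$, we now have
\begin{equation}\label{eq:inU}
 \cyl E\subseteq\cU\quad\text{for every member or boundary set $E$ of
 $\cF$ or $\cG$ with $|E|>t$.}
\end{equation}

Call a layer of rank $\ell$ \emph{void} if it is empty, or $\ell>k$, or
$\ell=k$ and $s\le k+1$. Demoting a void layer does not change the
closure, since in the last case only members of $\cK$ are affected. If
every two paired layers included a void one, Lemma~\ref{lem:kernel}(c)
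would give a kernel pair of order $s-1$ whose closures contain $\cA$ and
$\cB$. By optimality they would equal $\cA$ and $\cB$, contrary to the
choice of $s$. So there are paired layers $\partial_i\cF$ and
$\partial_j\cG$, neither of them void. By symmetry, assume
$t\le i\le j\le k$. If $i\le t+1$, then $s\le j+1\le k+1$, and so
$j\le k-1$.

\emph{Case 1: $i\ge t+2$.} Then $j\le s-2$, so a set $E$ in either layer
satisfies $t<|E|<\min\{s-1,k\}$. Every member of $\cK$ has at least
$\min\{s-1,k\}$ points in $[s]$, so $\cyl E$ is disjoint from $\cK$.
With~\eqref{eq:inU}, this verifies the hypotheses of
Proposition~\ref{prop:exchange}. The families that it produces lie in
the closures of the exchanged kernels, contrary to optimality.

\emph{Case 2: $i=t+1<j$.} Then $j=s-1$ and $t+3\le s\le k$, which
Lemma~\ref{lem:end} excludes.

\emph{Case 3: $i=j=t+1$.} Here $s=t+2$. By shiftedness, both kernels
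contain $[t]+s$ and $[t+1]$. So the only set of size at most $t$ that
can occur in either of them is $[t]$. If it occurs in neither, then
$\cA,\cB\subseteq\cA_1$, and optimality gives $\cA=\cB=\cA_1$.

Suppose instead that $[t]\in\cF$, say. All members of $\cG$ then contain
$[t]$, so $\partial_{t+1}\cG=\{[t]\}$ and $[t]\notin\cG$. Hence
$\cA\subseteq\cH\cup\cA_1$ and $\cB\subseteq\cH\cap\cA_1$. Neither of
$\cH$ and $\cA_1$ contains the other, as is shown by the sets
$[t]\cup[t+3,k+2]$ and $[2,t+2]\cup[k+2,k+r]$. So $p=|\cH\cap\cA_1|$ is
less than both $h$ and $b$, and
\[
 |\cA||\cB|\le(h+b-p)p=hb-(h-p)(b-p)<m^2,
\]
a contradiction.

\emph{Case 4: $i=t$.} Then $s=j\le k-1$, and $\cG=\{[s]\}$ by
Lemma~\ref{lem:kernel}(d). Lemma~\ref{lem:small} forces $s=t$. So
$\cF=\cG=\{[t]\}$, and $\cA=\cB=\cH$.
\end{proof}

\section{Equality cases and proof of the main theorem}\label{sec:equality}
\subsection{Undoing one shift}
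\begin{lemma}\label{lem:reverse}
Let $(\cA,\cB)$ be admissible. If
$(\cA',\cB')=(\sigma_{uv}\cA,\sigma_{uv}\cB)$ is one of the pairs in
\textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:main}, then so is
$(\cA,\cB)$.
\end{lemma}
\begin{proof}
Let $\pi$ transpose $u$ and $v$. We use only that $\cA$ and $\cA'$ have
equally many members in each orbit $\{F,\pi F\}$, and likewise $\cB$ and
$\cB'$. This condition is symmetric in $u$ and $v$, and it survives
applying $\pi$ to $(\cA,\cB)$.

A \emph{base} of $\cA$ is a set $P$ avoiding $u$ and $v$ such that
exactly one of $P+u$ and $P+v$ is in $\cA$. Colour $P$ with the point
that is used. The families $\cA$ and $\cA'$ have the same bases and
agree on all other orbits. If a base of $\cA$ and a base of $\cB$ share
only $t-1$ points, they have the same colour.

\emph{Pairs of type} (i). Let $\cA'=\cB'=\cA_1(Z)$. There are no bases
unless $Z$ contains exactly one of $u,v$, say $u$. The bases are then
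the sets $(Z-u-y)\cup R$, where $y\in Z-u$ and $R$ is an $(r-1)$-set
outside $Z+v$. Since $|Z-u|\ge3$ and $n-t-3\ge3(r-1)$, for any two bases
of one family there is a base of the other that meets each of them in
$t-1$ points. So all bases have the same colour, and $(\cA,\cB)$ is
$(\cA',\cB')$ or its image under $\pi$.

\emph{Pairs of type} (ii). Let $\cA'=\cH(T;X,Y)$ and $\cB'=\cH(T;Y,X)$.
Here $r\ge3$, because $b-h=(t-1)(n-t-3)>0$ when $r=2$. It suffices to
find $(r+1)$-sets $X^*,Y^*$ outside $T$ with
\begin{equation}\label{eq:main-parts}
 \cM(T,Y^*)\subseteq\cA,\qquad\cM(T,X^*)\subseteq\cB .
\end{equation}
Indeed, let $B\in\cB$ not contain $T$. For each $y\in Y^*$, some member
of $\cS(T+y)$ meets $B$ only inside $T+y$, since $n>2k$. Hence
$B=(T-p)\cup Y^*$ for some $p\in T$. As $\cB$ is nontrivial, such a $B$
exists, and so every member of $\cA$ containing $T$ meets $Y^*$. With
the symmetric statements, this gives $\cA\subseteq\cH(T;X^*,Y^*)$ and
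$\cB\subseteq\cH(T;Y^*,X^*)$. Both inclusions are equalities by
counting, and admissibility gives $|X^*\cap Y^*|\ge2$.

Suppose that $T$ contains both of $u,v$ or neither. Then $\cA$ has $h-t$
members containing $T$, and $\cB$ has a member $B$ with $|B\cap T|=t-1$.
These $h-t$ members all meet $Y^*=B\setminus T$, so they make up
$\cM(T,Y^*)$. The set $X^*$ is found in the same way.

Finally, let $u\in T$ and $v\notin T$. Put $V=[n]\setminus(T+v)$,
$X_0=X\setminus\{v\}$ and $Y_0=Y\setminus\{v\}$, so that $|V|\ge3r$ and
$|X_0|,|Y_0|\ge r\ge3$. Let
\[
 \cR=\{R\in\tbinom Vr:R\cap Y_0\ne\varnothing,\ X_0\not\subseteq R\},
 \qquad
 \cR'=\{R\in\tbinom Vr:R\cap X_0\ne\varnothing,\ Y_0\not\subseteq R\}.
\]
The members of $\cM(T,Y)$ that arise from bases of $\cA'$ are the sets
$T\cup R$ with $R\in\cR$, and all its other members lie in $\cA$. The
same holds for $\cM(T,X)$, $\cR'$ and $\cB$. Give $R$ the colour of the
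base $(T-u)\cup R$. Disjoint sets $R\in\cR$ and $R'\in\cR'$ then have
the same colour.

If $R_1,R_2\in\cR$ avoid a common point $x\in X_0$, take an $r$-subset
of $V\setminus(R_1\cup R_2)$ containing $x$. It lies in $\cR'$, because
$R_1$ meets $Y_0$. So $R_1$ and $R_2$ have the same colour. In general,
$R_1$ and $R_2$ avoid points $x_1$ and $x_2$ of $X_0$, and since
$|Y_0|\ge3$, some member of $\cR$ avoids both points. Hence $\cR$ has
only one colour. So has $\cR'$, and the colours agree because we have
found a disjoint pair. After applying $\pi$ if necessary, this colour is
$u$. Then \eqref{eq:main-parts} holds with $X^*=X$ and $Y^*=Y$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs in (i) and (ii) are admissible and have product $m^2$.
Conversely, take any optimal pair, and apply shifts that change it and
keep it admissible until it is terminal. Every pair along the way is
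optimal. The final pair is shifted by Theorem~\ref{thm:critical}, so it
is $(\cH,\cH)$ or $(\cA_1,\cA_1)$ by Theorem~\ref{thm:shifted}. Its
product is at least $m^2$. Hence the maximum product is exactly $m^2$,
and the final pair is one of those in (i) or (ii). Applying
Lemma~\ref{lem:reverse} to the shifts in reverse order shows that the
original pair is one of them too.
\end{proof}

\end{document}
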